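\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\cut}{cut}

\begin{document}

\title[Volume-order fluctuations of interface free energies]{Volume-Order Fluctuations of Interface Free Energies:\\ An Exact Criterion and an Unconditional Example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arguin, Newman, Stein and Wehr proved that the free energy difference between states drawn from two metastates of the Edwards-Anderson model has variance at least of the order of the volume, assuming that the metastates have different mean edge correlations. We find the exact asymptotics of the variance produced by the couplings inside the volume, a necessary and sufficient condition for it to be of volume order, and a central limit theorem. We then prove a volume-order bound with no assumption on the states: in every large dimension we construct a continuous, bounded, biased law of i.i.d.\ nearest-neighbor couplings for which such a pair of metastates exists. In particular, incongruent states occur in this class of models.
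\end{abstract}

\maketitle

\section{Introduction}

When two phases of a disordered system coexist, the disorder in a large box favors one of them by a random amount. If this amount is of the order of the square root of the volume, then coexistence is impossible in two dimensions. This is the mechanism of the Aizenman-Wehr theorem~\cite{AW90}. For the Edwards-Anderson (EA) model~\cite{EA75}, the phases of interest are those that are not related by a spin flip on most of the lattice~\cite{HF87}.

\begin{df}
Gibbs states $\Gamma,\Gamma'$ are incongruent if, for some $\varepsilon>0$, the edges $(x,y)$ with $|\Gamma(\sigma_x\sigma_y)-\Gamma'(\sigma_x\sigma_y)|>\varepsilon$ have positive density.
\end{df}

Arguin, Newman, Stein and Wehr~\cite{ANSW14} studied the free energy difference $F_\Lambda$ in a box $\Lambda$ between states sampled from two metastates. Their couplings are i.i.d.\ with any continuous law having a fourth moment. Their main theorem is that $\Var F_\Lambda\ge c|\Lambda|$ if the metastate averages of an edge correlation differ. They deduced that these averages never differ when $d=2$.

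A zero-temperature version was given in~\cite{ANSW16}. Arguin, Newman and Stein~\cite{ANS19} conditioned on the exterior of the box and obtained lower bounds for ground states in terms of the scale of disorder chaos. For symmetric laws, Newman and Stein~\cite{NS24,NS25} state volume-order bounds for incongruent states drawn from restricted metastates; we do not use those results. All of this work is conditional on the existence of incongruent states. To our knowledge, no i.i.d.\ nearest-neighbor law on any $\Z^d$ was known to produce them, so the theorem of~\cite{ANSW14} might never have applied.

We improve that theorem in two ways. Theorem~\ref{thm:exact} replaces its hypothesis by one that is necessary as well as sufficient for the fluctuations caused by the couplings in $\Lambda$. It also identifies the best constant and the limit law, and needs only two moments. Theorem~\ref{thm:example}, which takes most of the work, makes the bound unconditional for certain laws in every large dimension. It follows that the two-dimensional conclusion of~\cite{ANSW14} does not extend to all dimensions. Neither does the surface-order variance bound proposed by Fisher and Huse~\cite{FH86} extend to all coupling laws and boundary conditions. Our laws have a ferromagnetic bias, and we do not decide whether incongruent states exist for symmetric laws.

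\section{Basic Outline of Proof}

The dependence of $F_\Lambda$ on one coupling is described by a random variable that does not depend on $\Lambda$. The spectral measure of this variable, in the sense of Tsirelson~\cite{Ts04}, is a measure on possibly infinite sets of edges. An exact formula for the variance shows that only the finite sets contribute at volume order. This gives Theorem~\ref{thm:exact}.

For Theorem~\ref{thm:example} we take a ferromagnet with rare, strong antiferromagnetic bonds. Their strength is chosen so that a spin touching exactly two of them can be reversed at little cost. Reversed spins attract each other, so these sites form a dilute lattice gas, and we prove that it has a liquid-gas transition.

The lattice gas feels a weak random field, and no symmetry exchanges its two phases. The argument of Ding and Zhuang~\cite{DZ24} for the random-field Ising model, which reverses the disorder inside a contour, is therefore unavailable. We use independent copies of the system instead. Suppose that large walls between the phases are not rare. At each site we take the disorder and the spin from the first copy that is in the cheaper phase there. This removes almost all the large walls, and creates seams that cost much less than the walls did. The patched system thus has a lower free energy than a typical one. But its disorder was selected using too little information to account for the decrease.

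The last step is a chaining estimate over coarse-grainings, in the tradition of~\cite{Ch83,FFS84,DZ24}. Coarse-graining along only a few coordinates in high dimension appears in~\cite{BGP}, and the control of selection bias by entropy in~\cite{RZ20}.

\section{Preliminaries}

Let $d\ge2$, $0<\beta<\infty$ and $\Lambda=[-L,L]^d$, with edge set $E(\Lambda)$. For $e=(x,y)$ write $\sigma_e=\sigma_x\sigma_y$. For a finite set $B$ of edges let $H_B=-\sum_{e\in B}J_e\sigma_e$. The couplings are i.i.d.\ with a continuous law $\nu$ of finite variance. Given a state $\Gamma$, let $\Gamma^B$ be the probability measure proportional to $e^{\beta H_B}\Gamma$, in which the couplings of $B$ are switched off.

\begin{df}[\cite{AW90,NS96}]\label{df:meta}
A metastate is a kernel $\kappa_J(d\Gamma)$ such that, under $\nu(dJ)\kappa_J(d\Gamma)$:
\begin{enumerate}
\item $\Gamma$ is almost surely a Gibbs state for $J$;
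\item $J_B$ is independent of $(J_{B^c},\Gamma^B)$ for every finite $B$;
\item the law of $(J,\Gamma)$ is translation invariant.
\end{enumerate}
\end{df}

Property (2) is the coupling covariance of~\cite{ANSW14}, stated in law. To recover the pointwise form, take the conditional law of $\Gamma^B$ given $J_{B^c}$ and switch $J_B$ back on. The resulting sequence is eventually constant as $B$ increases, on a full-measure set of $J$ that is stable under finite modifications.

For two metastates put $M=\nu(dJ)\kappa_J(d\Gamma)\kappa'_J(d\Gamma')$, and define
\[
F_B=\log\frac{\Gamma(e^{\beta H_B})}{\Gamma'(e^{\beta H_B})},\qquad
\F^B=\sigma(J_{B^c},\Gamma^B,\Gamma'^B),\qquad \T=\bigcap_B\F^B .
\]
The free energy difference of~\cite{ANSW14} is $F_\Lambda=F_{E(\Lambda)}$. The $\sigma$-field $\F^B$ decreases in $B$ and is independent of $J_B$. Hence $\T$ is independent of $J$. It consists of the features of the states that no finite change of couplings affects, which also underlie Read's decomposition of metastates~\cite{Read24}. The part of $F_\Lambda$ that is due to the couplings in $\Lambda$ is
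\[
\widehat F_\Lambda=F_\Lambda-M(F_\Lambda\,|\,\F^{E(\Lambda)}).
\]

\section{Main results}

Let $\delta_e=\Gamma(\sigma_e)-\Gamma'(\sigma_e)$. The hypothesis of~\cite{ANSW14} (Assumption~4.1 there) is
\begin{equation}\label{eq:old}
M(\delta_e\,|\,J)\neq0\quad\text{with positive probability, for some edge $e$.}
\end{equation}

\begin{thm}\label{thm:exact}
For any two metastates there is $v\in[0,\infty)$, given by~\eqref{eq:v}, such that for every box
\[
\Var_M(F_\Lambda)\ge M(\widehat F_\Lambda^2)\ge v\,|E(\Lambda)|,
\qquad\text{and}\qquad \lim_{L\to\infty}\frac{M(\widehat F_\Lambda^2)}{|E(\Lambda)|}=v .
\]
The following are equivalent:
\begin{enumerate}
\item[(i)] $v>0$;
\item[(ii)] for some $e$, $M(\delta_e\,|\,J,\T)\ne0$ with positive probability;
\item[(iii)] for some $e$, the conditional laws of $\Gamma(\sigma_e)$ and $\Gamma'(\sigma_e)$ given $(J,\T)$ differ with positive probability.
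\end{enumerate}
Moreover $\widehat F_\Lambda/|E(\Lambda)|^{1/2}$ converges in law to $\sqrt V\mathcal N$, where $V\ge0$ is $\T$-measurable with mean $v$ and $\mathcal N$ is an independent standard Gaussian.
\end{thm}

Since \eqref{eq:old} implies (ii), this contains Theorem~4.2 of~\cite{ANSW14}.

\begin{thm}\label{thm:example}
There is $d_0$ such that for all $d\ge d_0$ and $\beta\ge e^d$ there exist a law $\nu$ with a bounded, compactly supported density and two metastates for $\nu$ satisfying~\eqref{eq:old}. In particular $\Var_M(F_\Lambda)\ge v|E(\Lambda)|$ for all $\Lambda$, with $v>0$.
\end{thm}

\begin{cor}\label{cor:main}
For these $d,\beta,\nu$, the states $\Gamma,\Gamma'$ are incongruent with positive probability. Furthermore, every box admits two deterministic probability measures on its boundary spins such that the difference of the corresponding log-partition functions has variance at least $v|E(\Lambda)|$.
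\end{cor}

{\it Remark.} We do not know whether incongruence alone implies (ii). The dimension $d_0$ given by our proof is very large, and we do not reach $d=3$.

\section{Proof of Theorem \ref{thm:exact}}

Let $\Pi_B=M(\,\cdot\,|\F^B)$. If $A\subset B$, then $\Pi_A$ integrates out $J_A$ while $J_{B\setminus A}$ and $\F^B$ are held fixed. So the $\Pi_e$ are commuting projections and $\Pi_B=\prod_{e\in B}\Pi_e$. For $f\in L^2(M)$ the components
\[
f_{A,B}=\prod_{e\in A}(I-\Pi_e)\,\Pi_{B\setminus A}f,\qquad A\subset B,
\]
are orthogonal and sum to $f$. By Kolmogorov's theorem there is a finite measure $\mu_f$ on subsets $S$ of $E(\Z^d)$ with $\mu_f\{S\cap B=A\}=\|f_{A,B}\|^2$.

As $B$ increases, $\Pi_{B\setminus A}f\to M(f|J_A,\T)$. Indeed, when $f$ is a function of $J_A$ times an $\F^A$-measurable function this is reverse martingale convergence, and such products span a dense subspace. Hence $f_{A,B}$ has a limit $f_A$, with $\|f_A\|^2=\mu_f\{S=A\}$ and $\sum_{A\subset B}f_A=M(f|J_B,\T)$. Therefore
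\begin{equation}\label{eq:finite}
\mu_f\{|S|<\infty\}=\|M(f|J,\T)\|^2 .
\end{equation}

\subsection{The variance}
If $e\in B$, then $F_B-F_{\{e\}}$ is the free energy difference of $\Gamma^{\{e\}},\Gamma'^{\{e\}}$ on $B\setminus\{e\}$, which is $\F^{\{e\}}$-measurable. So $G_e=(I-\Pi_e)F_B$ does not depend on $B\ni e$. It lies in $L^2$ because $|F_{\{e\}}|\le2\beta|J_e|$. Let $\mu_e=\mu_{G_e}$, and from now on let $B=E(\Lambda)$. Sharing $\|(F_B)_{A,B}\|^2$ equally among the edges of $A$ gives
\[
M(\widehat F_\Lambda^2)=\sum_{e\in B}\int\frac{\mu_e(dS)}{|S\cap B|}.
\]
Let $e_1,\dots,e_d$ be edges in the $d$ directions, and set
\begin{equation}\label{eq:v}
v=\frac1d\sum_{i=1}^d\int\frac{\mu_{e_i}(dS)}{|S|},\qquad \frac1\infty=0 .
\end{equation}
The lower bound follows from $|S\cap B|\le|S|$ and translation invariance. The limit follows by dominated convergence, since most edges of $\Lambda$ are far from its boundary.

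\subsection{The criterion}
By~\eqref{eq:finite}, $v=0$ if and only if $M(G_e|J,\T)=0$ for all $e$. Put $t=\tanh\beta J_e$, $a=\Gamma^{\{e\}}(\sigma_e)$ and $a'=\Gamma'^{\{e\}}(\sigma_e)$. Then
\[
F_{\{e\}}=\log\frac{1+a't}{1+at},\qquad \Gamma(\sigma_e)=t+(1-t^2)\frac a{1+at}.
\]
The $\sigma$-field $\mathcal K=\sigma(J_{\{e\}^c})\vee\T$ is contained in $\F^{\{e\}}$, which is independent of $t$. Hence
\[
M(F_{\{e\}}|J,\T)=\phi(t):=\sum_{k\ge1}\frac{(-t)^k}{k}M(a^k-a'^k|\mathcal K),\qquad
M(\delta_e|J,\T)=-(1-t^2)\phi'(t).
\]
The series converges for $|t|<1$, and $t$ has a continuous law. So each of $M(G_e|J,\T)=0$ and $M(\delta_e|J,\T)=0$ is equivalent to the vanishing of all the coefficients. That in turn says that $a$ and $a'$ have the same conditional law given $(J,\T)$. Since $\Gamma(\sigma_e)$ is an injective function of $a$ for fixed $t$, (i)--(iii) are equivalent.

\subsection{The limit law}
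Order the edges lexicographically. Let $\xi_e$ be the sum of $(G_e)_A$ over the finite sets $A$ whose largest element is $e$. Let
\[
F^\circ=M(\widehat F_\Lambda|J_B,\T)=\sum_{\emptyset\ne A\subset B}(F_B)_A .
\]
Then $\|F^\circ\|^2=\sum_{e\in B}\int_{S\subset B}|S|^{-1}d\mu_e=(v+o(1))|B|$, so $\|\widehat F_\Lambda-F^\circ\|^2=o(|B|)$. Also
\[
\Big\|\sum_{e\in B}\xi_e-F^\circ\Big\|^2\le\sum_{e\in B}\mu_e\{|S|<\infty,\ S\not\subset B\}=o(|B|).
\]
The $\xi_e$ are stationary square-integrable martingale differences for the filtration $\T\vee\sigma(J_f:f\preceq e)$. By the ergodic theorem, $|B|^{-1}\sum_{e\in B}\xi_e^2$ converges in $L^1$ to a translation-invariant $V$ of mean $v$. Since $V$ is $(J,\T)$-measurable, the spectral measure of $e^{-V}$ is a finite translation-invariant measure on finite sets. It is therefore carried by $\emptyset$, so $V$ is $\T$-measurable.

Stationarity gives $|B|^{-1}\max_{e\in B}\xi_e^2\to0$ in $L^1$. We can now apply the martingale central limit theorem~\cite[Theorem~3.2 and the remarks after it]{HH80}: if the largest increment tends to $0$ in $L^2$, and the sum of squared increments tends in probability to a variable $V$ that is measurable with respect to all the $\sigma$-fields, then the sum tends in law to $\sqrt V\mathcal N$. \qed

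\section{Proof of Theorem \ref{thm:example}}

Throughout this section $d$ is large, and
\[
D=2d,\quad \alpha=d^{-1/30},\quad \ell=\lceil(\log d)^2\rceil,\quad R=20\ell,\quad T=1/(2\beta)\le e^{-d}.
\]
The letter $C$ denotes absolute constants, and $o(1)$ refers to $d\to\infty$. The symbol $\varpi$ denotes a function of $d$ alone that decays faster than every power of $d$, such as $d^C2^{-\ell/10}$. Both $C$ and $\varpi$ may change from line to line.

We work on the torus of side $L$, a power of $4$ that is large depending on $d$, with $N=L^d$ sites. Distances are graph distances, $B(x,r)$ is a ball, and $u,u'$ range over the $D$ unit vectors. For a set $U$ of sites, $\partial U$ is its edge boundary and $n_U(x)$ is the number of neighbors of $x$ in $U$. We write $\cut_Z(s)$ for the number of edges with both ends in $Z$ across which the function $s$ changes. Sets are identified with their indicators, and $\Ent$ is Shannon entropy.

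\subsection{The model as a lattice gas}
The disorder $\omega$ is i.i.d.\ over the edges. Each edge is \emph{marked} with probability $\alpha/D$ and carries an independent variable $z_e$, uniform on $[0,e^{-d}]$. Set
\[
J_e=1+z_e-K\one\{e\text{ is marked}\},\qquad K=(D-\lambda)/2,
\]
and call the law of $J_e$ $\nu_\lambda$. A \emph{cluster} is a connected component of the graph of marked edges. We use three sets of sites:
\begin{itemize}
\item $P$, the sites touching no marked edge;
\item $A$, the middle sites of the clusters with exactly two edges;
\item $X$, the sites of the clusters with at least three edges.
\end{itemize}
Then $\rho:=\prob(x\in A)=(1+o(1))\alpha^2/2$ and $\prob(x\in X)\le C\alpha^3$. We always take $\lambda\in[\rho D/2,3\rho D/2]$.

A spin configuration with minus set $U$ has Gibbs weight proportional to $e^{-\HH(U)/T}$, where
\begin{equation}\label{eq:H}
\HH(U)=\sum_{e\in\partial U}J_e=\sum_{x\in U}(\lambda-n_U(x))+K\psi(U)+\sum_{e\in\partial U}z_e
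\end{equation}
and $\psi(U)=2|U|-\#\{\text{marked edges in }\partial U\}$. The function $\psi$ is additive over clusters and nonnegative on clusters with at most two edges. It is unchanged by reversing a site of $A$ whose two marked neighbors are outside $U$. For $U\subset A$ we have
\begin{equation}\label{eq:gas}
\sum_{x\in U}(\lambda-n_U(x))=\sum_{x\in U}(\lambda-n_A(x))+\cut_A(U).
\end{equation}
Let $\sigma$ be sampled from the Gibbs measure, and let $\Phi(\omega)=-T\log\sum_Ue^{-\HH(U)/T}$. Recall that $\Phi$ is the minimum, over laws of $U$, of the mean energy minus $T$ times the entropy, and that the Gibbs measure attains it.

Call a site $x$ \emph{regular} if each of the following counts is within $d^{2/3}$ of its mean:
\begin{enumerate}
\item[(R1)] $\#\{u:F+u\subset Z\}$, for $Z\in\{P,A\}$ and $F\subset B(x,3)$ with $1\le|F|\le4$;
\item[(R2)] $n_X(x)$;
\item[(R3)] $\#\{(u,u'):u+u'\ne0,\ e+u+u'\text{ is marked}\}$, for edges $e\ni x$.
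\end{enumerate}
Put $\zeta=1$ if $Z=P$ and $\zeta=\rho$ if $Z=A$. Direct counting shows that the mean in (R1) is $(1+o(1))\zeta^{|F|}D\gg d^{2/3}$. So at a regular site the count itself has this form, and
\begin{equation}\label{eq:reg}
n_P(x)\ge(1-2\alpha)D,\qquad |n_A(x)-\rho D|+n_X(x)\le C\alpha\rho D .
\end{equation}
A site $x$ is a \emph{defect} if it is not regular, or if reversing $\sigma_x$ lowers $\HH$ by at least $1$.

\begin{lem}\label{lem:defect}
If the sites of $S$ have mutual distances greater than $20$, then they are all defects with probability at most $\exp(-d^{1/4}|S|)$.
\end{lem}

\begin{proof}
We use the following inequality~\cite{BLM03}. Let $Y$ be a function of independent variables, let $Y^{(e)}$ be its value when one variable is resampled, and let $\E'$ average over the resampling. If $\sum_e\E'(Y-Y^{(e)})^2\le w$ surely, then $\prob(|Y-\E Y|>r)\le2e^{-r^2/4w}$.

Changing one edge changes the sets $P,A,X$ at no more than $C$ sites. In any configuration, at most $3$ marked and $3D$ unmarked edges are pivotal for the membership of a given site in one of these sets. An unmarked edge changes under resampling with probability $\alpha/D$. So $w=CD$ works for (R1) and (R2). Bernstein's inequality handles (R3). Thus a site is irregular with probability at most $d^C\exp(-d^{1/3}/C)$, and these events are independent over $S$.

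Given $\omega$, the second condition holds at all sites of $S'\subset S$ with probability at most $e^{-|S'|/T}$, as one sees by reversing these spins together. Summing over $S'$ gives the lemma.
\end{proof}

\subsection{Labels and walls}
Each site receives a \emph{sign} $t_x$ and a \emph{phase} $b_x$. For $x\in P$ let $t_x=\sigma_x$. For $x\in A$ let $b_x=\one\{\sigma_x\ne t_x\}$. At all other sites, $t_x$ is the majority value of $t$ among the neighbors in $P$, and $b_x$ is the majority value of $b$ among the neighbors in $A$. Ties give $t_x=1$ and $b_x=0$. A \emph{$t$-wall} or \emph{$b$-wall} is an edge across which that label changes. Let $\Omega$ consist of the defects and the endpoints of walls.

We will use the following construction twice. Let $x_0,\dots,x_j$, with $j\le3$, be a lattice walk whose ends are in $Z\in\{P,A\}$, and let $x_0$ be regular. By (R1) there are at least $\zeta^{j+1}D/2$ vectors $u$ for which the \emph{detour}
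\begin{equation}\label{eq:detour}
x_0,\ x_0+u,\ x_1+u,\ \dots,\ x_j+u,\ x_j
\end{equation}
lies entirely in $Z$.

\begin{lem}\label{lem:local}
\begin{enumerate}
\item[(a)] If $x$ is not a defect, $t$ is constant on $B(x,1)$ and $\sigma_x\ne t_x$, then $x\in A\cup X$.
\item[(b)] A $t$-wall with no defect within distance $1$ is within distance $3$ of a $t$-wall with both ends in $P$. The same holds for $b$-walls and $A$.
\item[(c)] If $x\in\Omega$ and $B(x,R)$ contains no defect, then $|\Omega\cap B(x,R)|\ge2^\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A site outside $A\cup X$ touches at most one marked edge. Here $\sigma_x$ disagrees with all its neighbors in $P$, so reversing it would lower $\HH$ by at least $(1-4\alpha)D-K-1>1$.

(b) Each end of the wall is within distance $1$ of a site of $Z$ with the same label. Take a detour between these two sites.

(c) Away from defects, every $y\in P$ has at least $\rho D/5$ neighbors in $P$ with the same sign, since it disagrees with at most $D/2+1$ neighbors. Where in addition $t$ is locally constant, every $y\in A$ has at least $\rho D/5$ neighbors in $A$ with the same phase. Indeed, by (a), \eqref{eq:H} and \eqref{eq:reg}, changing $b_y$ from $0$ to $1$ costs $\lambda-2n_{A\cap\{b=1\}}(y)+O(\alpha\rho D)$, and $y$ is not a defect.

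If there is a $t$-wall within distance $2\ell$ of $x$, use (b) to find one, $(y,y')$, with ends in $P$. Otherwise use (b) to find a $b$-wall $(y,y')$ near $x$ with ends in $A$. Run independent walks of $\ell$ steps from $y$ and from $y'$. Each step goes to a uniformly chosen neighbor in $Z$ with the same label, along a coordinate that this walk has not yet used. The two displacements $w,w'$ have atoms of size at most $q=\ell!\,(\rho D/6)^{-\ell}$.

Join $y+w$ to $y+w+w'$ using the steps of $w'$, cross to $y'+w+w'$, and undo the steps of $w$ to reach $y'+w'$. This path stays in $B(x,R)$, and it meets $\Omega$ because its ends have different labels. By independence, each of its $2\ell+2$ positions has atoms at most $q$. Hence $|\Omega\cap B(x,R)|\ge1/((2\ell+2)q)\ge2^\ell$.
\end{proof}

Split $\Omega$ into \emph{components} by joining sites at distance at most $R$. The \emph{width} of a set is the least side of a cube containing it. Let $n$ be $0$ or a power of $2$ in $[2^\ell,\sqrt L]$. Let $\Omega_n$ be the union of the components of width at least $n$, let $\mathcal D_n$ be its set of defects, and put $p_n=\prob(x\in\Omega_n)$.

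We now erase the walls of the other components. The $t$-walls of a component $Q$ of width less than $n$ meet each plaquette an even number of times. So they form the edge boundary of a set $I_t(Q)$ that lies in a smallest cube containing $Q$. Define $I_b(Q)$ in the same way. Reverse $t$ on every $I_t(Q)$ and $b$ on every $I_b(Q)$, successively. This gives labels $\bar t,\bar b$ whose walls are exactly those in $\Omega_n$.

Call the sites of the sets $Q\cup I_t(Q)\cup I_b(Q)$ \emph{covered}. Counting along lines in one direction shows that a component $Q$ of width less than $r$ covers at most $3r|Q|$ sites. Moreover
\begin{equation}\label{eq:same}
(\bar t,\bar b)=(t,b)\quad\text{at uncovered sites, and within distance $R/2$ of }\Omega_n .
\end{equation}
Indeed, the $R/2$-neighborhood of a component of $\Omega_n$ is connected, avoids $Q$, and is too wide to lie in $I_t(Q)$ or $I_b(Q)$.

The main step of the proof is the following estimate.

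\begin{prop}\label{prop:main}
There is $\lambda=\lambda_L$ with $\prob(b_x=1\,|\,x\in A)=1/2$ for which the following holds. For each $n$ as above, if $\prob(x\text{ is covered})\le2^{-\ell}$, then $p_n\le\max(n,2^\ell)^{-3}$.
\end{prop}

We argue by contradiction. Except in Lemma~\ref{lem:tune}, we assume until the end of Section~\ref{sec:patch} that
\begin{equation}\label{eq:contra}
p:=p_n>\max(n,2^\ell)^{-3}.
\end{equation}
In particular $p\ge L^{-3/2}$, so errors of size $d^C\sqrt N\log N$ are at most $\varpi pN$.

\subsection{Defects and sign walls are negligible}

\begin{lem}\label{lem:code}
If $S\subset\Omega_n$ is a random set with $\E|S|\le pN/s$, where $s\ge1$, then $\Ent(S)\le d^2pN\log(2s)/s$. Also $\Ent(\bar t,\bar b)\le d^3pN$.
\end{lem}

\begin{proof}
A random set of mean density at most $a\le1$ has entropy at most $Na\log(e/a)$. By~\eqref{eq:contra}, this suffices when $n=0$ or $s\ge n$.

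Otherwise, note that each component $Q$ of $\Omega_n$ has at least $n/R$ sites. Traverse a spanning tree of $Q$ in at most $2|Q|$ steps of length at most $R$. Record the starting point, every $\lceil s\rceil$-th point, and the first visit to each point of $S$. The set of starting points has mean density at most $Rp/n$, hence entropy at most $CRpN(\log n)/n$. There are at most $|S|+2|\Omega_n|/s$ further recorded points. Each is described in $Cd\log(5Rs)$ bits by its displacement from the previous one, its membership in $S$, and whether it ends the tour. This proves the first claim.

The labels $\bar t,\bar b$ are determined by $\Omega_n$ together with their values on $\Omega_n$ and at one more site. So the second claim follows from the case $s=1$.
\end{proof}

\begin{lem}\label{lem:compare}
Let $(Z,s)$ be $(P,(1+\bar t)/2)$ or $(A,\bar b)$. Let $g(x)$ be the average of $s$ over the neighbors of $x$ in $Z$, or $s_x$ if there are none. Then
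\[
\|\nabla g\|_1+D\sum_xg(x)(1-g(x))\le C\zeta^{-2}\cut_Z(s)+d^C|\mathcal D_n| .
\]
\end{lem}

\begin{proof}
Only sites and edges meeting $\Omega_n$ contribute. Those within distance $7$ of a defect contribute at most $d^C|\mathcal D_n|$. Let $w_j$ count the walks $x_0,\dots,x_j$ whose ends lie in $Z$ and have different values of $s$, and for which $B(x_0,5)$ has no defect. The remaining terms sum to at most $C(\zeta D)^{-2}(w_3+Dw_2)$. So it is enough to show that $w_j\le CD^{j-1}\cut_Z(s)$ for $j=2,3$.

Each such walk has at least $\zeta^{j+1}D/2$ detours~\eqref{eq:detour}, and each detour contains an edge counted by $\cut_Z(s)$. Fix that edge and its position in the detour. If it is the first or last edge, then (R1) leaves at most $2\zeta D$ choices for each of $j-1$ steps of the walk, and $2\zeta^2D$ choices for the remaining step. Otherwise there are at most $2\zeta D$ choices for each of the other $j-1$ steps, and then $2\zeta^2D$ choices of $u$. Either way the edge occurs in at most $C\zeta^{j+1}D^j$ detours.
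\end{proof}

A \emph{flaw} is a site of $\mathcal D_n$ or an endpoint of a $\bar t$-wall.

\begin{lem}\label{lem:flaw}
For every $\lambda\in[\rho D/2,3\rho D/2]$, the mean number of flaws is at most $\varpi pN$.
\end{lem}

\begin{proof}
\emph{Defects.} For $n=0$ use Lemma~\ref{lem:defect} and~\eqref{eq:contra}. For $n>0$, let $S$ be a maximal subset of $\mathcal D_n$ with mutual distances greater than $20$. Lemma~\ref{lem:defect} gives $\Ent(S)\ge d^{1/4}\E|S|$.

Within each component $Q$, group the points of $S$ by joining those at distance at most $10R$. Suppose $Q$ has more than one group. Then each group is at distance in $(2R,3R]$ from some $x\in Q$. The ball $B(x,R)$ contains no defect, and these balls are disjoint for different groups. By Lemma~\ref{lem:local}(c), the number of groups in any component $Q$ of $\Omega_n$ is at most $\max(1,2^{-\ell}|Q|)\le R2^{-\ell}|Q|$.

Encode one point of each group by Lemma~\ref{lem:code}, and the other points by a tour of the group. This gives $\Ent(S)\le\varpi pN+CR\log d\;\E|S|$. Since $R\log d\ll d^{1/4}$, we get $\E|\mathcal D_n|\le d^C\E|S|\le\varpi pN$.

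\emph{Sign walls.} Take $s,g$ from Lemma~\ref{lem:compare} with $Z=P$, and let $k=\cut_P(s)$. Let $\tilde g(x)$ be the average of $g(x+u+u')$ over $u+u'\ne0$, and let $\theta$ be independent and uniform on $(0,1)$. Put $\tau_x=\bar t_x$ on $P$ and $\tau_x=\operatorname{sign}(\tilde g(x)-\theta)$ elsewhere.

Replace $\sigma$ by $\sigma\tau$. This lowers the energy of the edges inside $P$ by at least $k$. Any other edge $e=(x,y)$ changes with $\theta$-probability at most
\[
|\tilde g(x)-\tilde g(y)|+\sum_{z\in e\cap P}|\tilde g(z)-s_z| .
\]
Away from defects, the average of $|J_e|\one\{e\not\subset P\}$ over the translates $e+u+u'$ is at most $C\alpha$, by (R3) and~\eqref{eq:reg}. So the first terms cost at most $C\alpha\|\nabla g\|_1$. A regular $z\in P$ has at most $2\alpha D$ edges leaving $P$, all unmarked. So the second terms cost at most
\[
C\alpha D\Big(\|\tilde g-g\|_1+\sum_{z\in P}|g(z)-s_z|\Big)\le C\alpha(\|\nabla g\|_1+k).
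\]
These bounds hold up to $d^C|\mathcal D_n|$. By Lemma~\ref{lem:compare}, the mean energy drops by at least $\E k/2-\varpi pN$.

Given $(\omega,\bar t,\theta)$ the replacement is injective, so the conditional entropy given $\omega$ drops by at most $\Ent(\bar t)\le d^3pN$. The variational principle forces $\E k\le\varpi pN+2Td^3pN\le\varpi pN$. Lemma~\ref{lem:local}(b) completes the proof.
\end{proof}

\subsection{The choice of $\lambda$}
Take $n=0$. Whether or not~\eqref{eq:contra} holds, we now know that
\begin{equation}\label{eq:rare}
\text{defects and $t$-walls have density at most }\varpi .
\end{equation}

\begin{lem}\label{lem:tune}
There is $\lambda_L$ with $|\lambda_L-\rho D|\le C\alpha\rho D$ at which $m:=\prob(b_x=1\,|\,x\in A)$ equals $1/2$.
\end{lem}

\begin{proof}
By~\eqref{eq:rare}, the set $\{x:\sigma_x\ne t_x\}$ has the same mean energy as $\sigma$ up to $\varpi N$. By Lemma~\ref{lem:local}(a), it lies in $A\cup X$ up to a set of density $\varpi$. Hence \eqref{eq:H}--\eqref{eq:reg} give
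\[
\E\HH(\sigma)\ge K\,\E\min\psi+m\rho N(\lambda-\rho D)-C\alpha\rho^2DN .
\]
On the other hand $\E\HH(\sigma)\le\E\min\HH+TN\log2$. As trial sets take a minimizer of $\psi$ inside $X$, together with all or none of $A$. We obtain
\[
m(\lambda-\rho D)\le\min(0,\lambda-\rho D)+C\alpha\rho D .
\]
Thus $m\ge1-C\alpha$ at $\lambda=\rho D/2$, and $m\le C\alpha$ at $\lambda=3\rho D/2$. By continuity $m=1/2$ somewhere in between, and there the same inequality bounds $|\lambda-\rho D|$.
\end{proof}

From now on $\lambda=\lambda_L$, and sites are covered with probability at most $2^{-\ell}$. Put
\[
\gamma=\E\cut_A(\bar b).
\]
Lemmas~\ref{lem:local}(b) and~\ref{lem:flaw} give $pN\le d^C\gamma+\varpi pN$. So Proposition~\ref{prop:main} will follow once we show that
\begin{equation}\label{eq:goal}
\gamma\le\varpi pN .
\end{equation}

\subsection{Smoothing the walls}

\begin{lem}\label{lem:select}
Let $(Y_a)$ be a finite family of functions of the disorder, and let $\mathbf a$ be any random index.
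\begin{enumerate}
\item[(a)] If $\E e^{rY_a}\le e^{r^2s_a/2}$ for all real $r$, then $|\E Y_{\mathbf a}|\le(2\,\E s_{\mathbf a}\Ent(\mathbf a))^{1/2}$.
\item[(b)] Suppose $Y_a=\sum_x\varphi_{a,x}$, where $0\le\varphi_{a,x}\le d^C$ and $\varphi_{a,x}$ depends on the disorder within distance $C$ of $x$. If $y_a=\E Y_a$, then $\E Y_{\mathbf a}\le2\E y_{\mathbf a}+d^C\Ent(\mathbf a)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\E e^{Z_a}\le1$ for every $a$, then $\E Z_{\mathbf a}\le\Ent(\mathbf a)$. To see this, apply Jensen's inequality to $\E[e^{Z_{\mathbf a}}q(\mathbf a)]\le1$, where $q$ is the law of $\mathbf a$. For (a), take $Z_a=rY_a-r^2s_a/2$ and optimize over $r$. For (b), split the sum into $d^C$ sums of independent terms. H\"older's inequality and the bound $e^y\le1+2y$ on $[0,1]$ then allow $Z_a=(Y_a-2y_a)/d^C$.
\end{proof}

Partition the torus into \emph{cells} of level $j$, for $0\le j\le\log_2N$. Cells of level $0$ are sites. Each level is obtained from the previous one by merging pairs of cells along one coordinate, the coordinates being used cyclically. Thus a cell of level $\ell$ is a translate of $\{0,1\}^\ell\times\{0\}^{d-\ell}$. Translate all the partitions by one independent uniform vector. Entropies below, and uses of Lemma~\ref{lem:select}, are conditional on this shift.

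Take $g$ from Lemma~\ref{lem:compare} with $Z=A$, and let $g_j$ be its average over cells of level $j$. With $\theta$ independent and uniform on $(0,1)$, set
\[
W_j=\{g_j>\theta\},\qquad W=W_\ell,\qquad Y=\{x\in A:W(x)\ne\bar b_x\}.
\]
Both $Y$ and $\partial W$ lie within distance $\ell+2$ of $\Omega_n$.

\begin{lem}\label{lem:smooth}
We have $\prob(x\in W)=1/2+o(1)$ and
\[
\E|\partial W|\le C\rho^{-2}\gamma+\varpi pN,\qquad \E|Y|\le\frac{C\ell\gamma}{\rho D}+\varpi pN .
\]
For $j\ge\ell$,
\[
\E|W_j\triangle W_{j+1}|\le d^C2^{j/d}pN,\qquad \Ent(W_j)\le d^Cj\,2^{j/d-j}pN+1 .
\]
\end{lem}

\begin{proof}
At a regular site, $g(x)=(1+o(1))n_{A\cap\{\bar b=1\}}(x)/(\rho D)$. So $\prob(x\in W)=\E g(x)=1/2+o(1)$, by Lemma~\ref{lem:tune} and~\eqref{eq:same}.

Comparing adjacent cells by translation gives $\|\nabla g_j\|_1\le\|\nabla g\|_1\le D|\Omega_n|$ and $\|g_j-g_{j+1}\|_1\le2^{j/d}\|\nabla_ig\|_1$, where $i$ is the coordinate used at that step. The left sides are the $\theta$-averages of $|\partial W_j|$ and $|W_j\triangle W_{j+1}|$. Together with Lemma~\ref{lem:compare}, this proves the bounds on these sets. By symmetry among the coordinates it also gives $\E|W_0\triangle W|\le(\ell/d)\,\E\|\nabla g\|_1$.

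The set $W_j$ is determined by one bit and by the pairs of adjacent cells that it separates. Each such pair contributes at least $2^{j-j/d-1}$ edges to $\partial W_j$, so their mean number is at most $d^C2^{j/d-j}pN$. Each such pair contains a site of $\Omega_n$, and is specified by that site and a direction. Lemma~\ref{lem:code} now gives the entropy bound. In particular $\Ent(W)\le\varpi pN$.

Finally,
\[
D|Y|\le\sum_{x\in A}\sum_{y\sim x}\big(\one\{\bar b_x\ne W_0(y)\}+\one\{W_0(y)\ne W(y)\}+\one\{W(y)\ne W(x)\}\big).
\]
The first sum has $\theta$-average $2\sum_yn_A(y)g(y)(1-g(y))$. Up to $\varpi pN$, the second has mean at most $2\rho D\,\E|W_0\triangle W|$. Up to $\varpi pN$, the third has mean at most $4\rho\,\E|\partial W|$, by Lemma~\ref{lem:select}(b). By Lemma~\ref{lem:compare}, all three means are at most $C\ell\gamma/\rho+\varpi pN$.
\end{proof}

We move the large walls onto $\partial W$ by setting
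\[
U_0=\{x:\sigma_x\ne\bar t_x\},\qquad U=U_0\triangle Y .
\]
By Lemma~\ref{lem:flaw}, $\E\HH(U_0)\le\E\HH(\sigma)+\varpi pN$. By~\eqref{eq:same}, passing from $U_0$ to $U$ changes the cut term in~\eqref{eq:gas} by $\cut_A(W)-\cut_A(\bar b)$. Each site of $Y$ with no flaw within distance $3$ changes the other terms of $\HH$ by at most $C\alpha\rho D$, by Lemma~\ref{lem:local}(a), \eqref{eq:reg} and Lemma~\ref{lem:tune}. Therefore
\begin{equation}\label{eq:gain}
\E\big[\HH(U)-\cut_A(W)\big]\le\E\HH(\sigma)-(1-C\ell\alpha)\gamma+\varpi pN .
\end{equation}

Call a site $x$ \emph{tame} if $x\in X$, or if $U$ and $A\cap W$ agree at $x$. By Lemma~\ref{lem:local}(a), \eqref{eq:same} and~\eqref{eq:rare}, each site is tame with probability at least $1-\varpi$. By Lemma~\ref{lem:flaw}, the mean number of sites within distance $R/4$ of $\Omega_n$ that are not tame is at most $\varpi pN$.

\subsection{Patching independent copies}\label{sec:patch}
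We first distribute the free energy over the sites. Call a cluster \emph{small} if it has at most four edges. Let $\psi_x(U)$ be
\[
\one\{x\in U\}\big(2-\#\{\text{marked neighbors of $x$ outside }U\}\big),
\]
averaged over the cluster of $x$ if that cluster is small. Then $\sum_x\psi_x=\psi$. Let $\psi^{\min}_x=\min_U\psi_x(U)$ on small clusters and $\psi_x^{\min}=0$ elsewhere. For $i\in\{0,1\}$ put
\[
f^i_x(\omega)=K\psi_x^{\min}+i\,\one\{x\in A\}(\lambda-n_A(x)),\qquad \bar f^i=\E f^i_x .
\]
Define the excess energy at $x$ by
\[
\mathcal E_x=\one\{x\in U\}(\lambda-n_U(x))+K\psi_x(U)+\tfrac12\!\!\sum_{e\in\partial U,\,e\ni x}\!\!z_e-f_x^{W(x)}-\one\{x\in A\cap W\}\,n_{A\setminus W}(x).
\]
For any triple $(\omega,U,W)$ we have $|\mathcal E_x|\le d^C$ and
\begin{equation}\label{eq:split}
\HH(U)=\sum_x\big(\mathcal E_x+f_x^{W(x)}\big)+\cut_A(W).
\end{equation}
If all sites of $B(x,1)$ are tame, then up to an error $De^{-d}$,
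\begin{equation}\label{eq:tame}
\mathcal E_x=K(\psi_x(U)-\psi_x^{\min})+\lambda\one\{x\in U\cap X\}-\sum_{y\sim x}\one\{x,y\in U,\ \{x,y\}\cap X\ne\emptyset\}.
\end{equation}

Let $\mathcal Z$ consist of $\omega,\bar t,\bar b,\theta$ and the shift. Fix an order of the sites. Under the conditional law given $\mathcal Z$, let $h_x\in[0,\log2]$ be the entropy of $\one\{x\in U\}$ given the restriction of $U$ to the earlier sites. Given $\mathcal Z$, the map $\sigma\mapsto U$ is injective, so
\begin{equation}\label{eq:ent}
\E\sum_xh_x\ge\Ent(\sigma\,|\,\omega)-d^3pN .
\end{equation}
The free energy assigned to the site $x$ is $\Xi_x=\mathcal E_x+\bar f^{W(x)}-Th_x$.

Choose $i^*\in\{0,1\}$ to minimize $\sum_x\E[\Xi_x\,|\,W(x)=i]$. Take $\ell$ independent copies of the entire construction, indexed by superscripts $k$. Let $\pi(x)$ be the least $k$ with $W^k(x)=i^*$, or $1$ if there is none, and put $W^*(x)=W^{\pi(x)}(x)$. Given $W^*(x)=i$, the copy $\pi(x)$ has the law of a single copy conditioned on $W(x)=i$. The probabilities $\prob(W^*(x)=i^*)\ge\prob(W(x)=i^*)$ do not depend on $x$. Hence
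\begin{equation}\label{eq:cheap}
\E\sum_x\Xi_x^{\pi(x)}\le\E\sum_x\Xi_x .
\end{equation}
Define the patched disorder $\omega^\pi$ by taking the $d$ edges that leave $x$ in the positive directions from copy $\pi(x)$. The next lemma says that the choice of $\pi$ hardly biases this disorder.

\begin{lem}\label{lem:chain}
Let
\[
G(\pi,w)=\Phi(\omega^\pi)-\E\Phi(\omega)-\sum_x\big(f_x^{w(x)}(\omega^\pi)-\bar f^{w(x)}\big).
\]
Then $|\E G(\pi,W^*)|\le\varpi pN$. Likewise $|\E\sum_x(f_x^{W(x)}(\omega)-\bar f^{W(x)})|\le\varpi pN$.
\end{lem}

\begin{proof}
Let $(\pi,w)$ and $(\pi',w')$ be deterministic and differ at $r$ sites. Given the edge variables that $\omega^\pi$ and $\omega^{\pi'}$ share, their free energies have the same law, and each depends on at most $dr$ further variables. The difference of the two sums is centered and depends on at most $d^Cr$ variables. One variable changes any of these quantities by at most $d^C$. By the bounded differences inequality, $G(\pi,w)-G(\pi',w')$ satisfies the hypothesis of Lemma~\ref{lem:select}(a) with $s=d^Cr$.

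Define $(\pi_j,W_j^*)$ from the sets $W_j^k$ by the rule above, and telescope over $j\ge\ell$. At the top level the pair takes at most $2\ell$ values, so $|\E G|\le d^C\sqrt N$ there. Lemmas~\ref{lem:select}(a) and~\ref{lem:smooth} give
\[
|\E G(\pi,W^*)|\le d^CpN\sum_{j\ge\ell}\sqrt j\;2^{j/d-j/2}+d^C\sqrt N\log N\le\varpi pN .
\]
The same argument with one copy and without $\Phi$ gives the second claim.
\end{proof}

Combining the second claim with \eqref{eq:gain}, \eqref{eq:split} and \eqref{eq:ent}, we get
\begin{equation}\label{eq:upper}
\E\sum_x\Xi_x\le\E\Phi(\omega)-(1-C\ell\alpha)\gamma+\varpi pN .
\end{equation}
It remains to patch the spins.

\begin{lem}\label{lem:seam}
$\displaystyle\E\Phi(\omega)\le\E\sum_x\Xi_x^{\pi(x)}+C\ell^6\alpha\gamma+\varpi pN$.
\end{lem}

\begin{proof}
Let $\Sigma=\bigcup_k\partial W^k$. The functions $\pi$ and $W^*$ change only across edges of $\Sigma$, and $\E|\Sigma|\le\ell\,\E|\partial W|\le d^CpN$. Let $\omega^\cup$ be the graph of edges marked in at least one copy, and let $X_j$ be the set of sites whose cluster in $\omega^\cup$ has at least $j$ edges. If $e\in\omega^\cup$, let $\Delta_e$ be the set of sites within five steps of $e$ in $\omega^\cup$. Otherwise let $\Delta_e=\emptyset$. Call the sites of $\bigcup_{e\in\Sigma}\Delta_e$ \emph{disturbed}. If $x$ is undisturbed, then within six steps of $x$ in $\omega^\cup$ the function $\pi$ is constant and the marked graphs of $\omega^\pi$ and $\omega^{\pi(x)}$ agree.

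\emph{The patched configuration.} Start from $\{x:x\in U^{\pi(x)}\}$. On each small cluster of $\omega^\pi$ whose sites are all disturbed, reset this set to a minimizer of $\psi$. On clusters with at most two edges, choose the minimizer $A(\omega^\pi)\cap W^*$. Call the result $U^*$, and let $\mathcal E_x^*$ be the excess energy of $(\omega^\pi,U^*,W^*)$.

A small cluster that is not reset is a cluster of the single copy from which it is taken. So a site that is tame in every copy is tame in the patched system. Also $\mathcal E^*_x=\mathcal E_x^{\pi(x)}$ unless $x$ is within distance $7$ of $\Sigma$.

\emph{Wild edges.} Call $e\in\Sigma$ \emph{wild} if, within distance $10$ of $e$, some site is not tame in some copy or has $W^*\ne i^*$. Let $e\in\partial W^k$. Sites that are not tame in copy $k$ account for at most $\varpi pN$ such edges on average. The other copies are independent of copy $k$, so the remaining causes have conditional probability at most $d^C(\varpi+(2/3)^{\ell-1})$. Thus the mean number of wild edges is at most $\varpi pN$. In particular $\E\cut_{A(\omega^\pi)}(W^*)\le\varpi pN$.

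\emph{The other edges of $\Sigma$.} Near these we use~\eqref{eq:tame}, both in the patched system and in copy $\pi(x)$. Call a lattice edge \emph{heavy} if one end is in $X_3$ and the other is in $X_2$.
\begin{itemize}
\item The first term of~\eqref{eq:tame} is unchanged at undisturbed sites. It does not increase if the cluster of $x$ is small in both systems, since it is then either copied or reset to its minimum $0$. In the remaining case $x$ is disturbed and lies in $X_5$.
\item The second term changes only at disturbed sites of $X_3$.
\item A summand of the third term changes only if $(x,y)$ is heavy and either lies in $\Sigma$ or has a disturbed end.
\end{itemize}
Hence $\E\sum_x(\mathcal E^*_x-\mathcal E_x^{\pi(x)})\le C\,\E\sum_{e\in\Sigma}\varphi_e+\varpi pN$, where
\[
\varphi_e=\one\{e\text{ heavy}\}+\sum_{x\in\Delta_e}\Big(D(1+\deg_{\omega^\cup}x)\one_{X_5}(x)+\rho D\one_{X_3}(x)+\#\{\text{heavy edges at }x\}\Big).
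\]

Put $a=\ell\alpha$. We claim that $\E\varphi_e\le Ca^5$ for a fixed edge $e$. For bounded $j$, the mean number of connected $j$-edge subgraphs of $\omega^\cup$ is at most $Ca^j$ through a given site, and at most $Ca^j/D$ through a given edge. This bounds the terms with $X_5$ and $X_3$ by $Ca^5$ and $C\rho a^3$. A heavy edge is witnessed by two connected subgraphs of bounded size with at least three and two edges. In the last term one of them can be taken to contain $e$. Disjoint witnesses contribute at most $Ca^5$. Intersecting witnesses contain either a path of bounded length joining the ends of $e$, or $e$ itself, and so contribute at most $Ca/D\le Ca^5$. This proves the claim.

Since $\Ent(\Sigma)\le\ell\Ent(W)\le\varpi pN$, Lemmas~\ref{lem:select}(b) and~\ref{lem:smooth} give
\[
\E\sum_x(\mathcal E^*_x-\mathcal E_x^{\pi(x)})\le Ca^5\ell\rho^{-2}\gamma+\varpi pN\le C\ell^6\alpha\gamma+\varpi pN .
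\]

\emph{Entropy.} Condition on all the $\mathcal Z^k$. This fixes $\omega^\pi$, $\pi$ and the set of reset sites, and leaves the $U^k$ independent. By the chain rule, and because conditioning lowers entropy, $U^*$ has conditional entropy at least $\sum_xh_x^{\pi(x)}-d^C|\Sigma|$. The variational principle and~\eqref{eq:split} now give
\[
\E\Phi(\omega^\pi)\le\E\sum_x\Big(\mathcal E_x^{\pi(x)}+f_x^{W^*(x)}(\omega^\pi)-Th_x^{\pi(x)}\Big)+C\ell^6\alpha\gamma+\varpi pN .
\]
The first claim of Lemma~\ref{lem:chain} finishes the proof.
\end{proof}

Lemma~\ref{lem:seam}, \eqref{eq:cheap} and~\eqref{eq:upper} yield $(1-C\ell^6\alpha)\gamma\le\varpi pN$. Since $\ell^6\alpha=o(1)$, this is~\eqref{eq:goal}. Proposition~\ref{prop:main} is proved.

\subsection{Construction of the metastates}
No site is covered when $n=0$, so $p_0\le8^{-\ell}$. We proceed by induction over $n=2^\ell,2^{\ell+1},\dots,\sqrt L$. At stage $n$, a site is covered with probability at most
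\[
3\cdot2^\ell p_0+\sum_{n'}6n'p_{n'}\le C4^{-\ell}\le2^{-\ell},
\]
where $n'$ runs over the powers of $2$ in $[2^\ell,n)$. So Proposition~\ref{prop:main} gives $p_n\le n^{-3}$. Now take $n=\sqrt L$. If $b_x\ne b_0$, then $x$ or $0$ is covered, or a fixed shortest path between them meets $\Omega_n$. Hence
\[
\prob(b_x\ne b_0)\le2^{1-\ell}+dL\cdot L^{-3/2}\le\varpi\qquad\text{for all }x .
\]

Let $\mathcal Y$ be the number of marked edges with $\sigma_e=-1$. By Lemma~\ref{lem:local}(a) and~\eqref{eq:rare}, $\mathcal Y$ differs from $2|A\cap\{b=1\}|$ by at most $C\alpha^3N$ in mean. Also $|A|/N\to\rho$ as $L\to\infty$. Together with $m=1/2$, this gives for all large $L$
\begin{equation}\label{eq:bimodal}
\E\big|\mathcal Y/N-2\rho\,b_0\big|\le C\alpha\rho,\qquad \prob(b_0=1)=\tfrac12+o(1).
\end{equation}

Fix $d$ large, and pass to a subsequence along which $\lambda_L\to\lambda_c$. The pressure $\mathcal P_L(\lambda)=-\Phi/(TN)$ is convex in $\lambda$. By the standard existence and self-averaging of the thermodynamic limit, it converges in probability, locally uniformly, to a deterministic convex function $\mathcal P$. The Gibbs average of $e^{-r\mathcal Y/2T}$ equals $\exp\big(N(\mathcal P_L(\lambda_L+r)-\mathcal P_L(\lambda_L))\big)$. If $\mathcal P$ were differentiable at $\lambda_c$, Chernoff's bound would therefore give $\mathcal Y/N\to-2T\mathcal P'(\lambda_c)$ in probability. This contradicts~\eqref{eq:bimodal}. So $\mathcal P'(\lambda_c-)\ne\mathcal P'(\lambda_c+)$.

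Let $\nu=\nu_{\lambda_c}$. Choose points of differentiability $\lambda_i\uparrow\lambda_c$, and sides $L_i\to\infty$ with $\E\mathcal P'_{L_i}(\lambda_i)-\mathcal P'(\lambda_i)\to0$. Take a subsequential weak limit of the joint laws of the couplings and the Gibbs measure on these tori. The DLR equations, the independence in Definition~\ref{df:meta}(2) and translation invariance all hold on the torus and pass to the limit. So the limit is $\nu(dJ)\kappa_J(d\Gamma)$ for a metastate $\kappa$. Construct $\kappa'$ in the same way from $\lambda_i\downarrow\lambda_c$.

An edge is marked exactly when $J_e<0$, and the couplings stay away from $0$. Since $\E\mathcal Y/N=-2T\,\E\mathcal P_L'$, we obtain
\[
M\big(\delta_e\one\{J_e<0\}\big)=\frac{4T}{d}\big(\mathcal P'(\lambda_c-)-\mathcal P'(\lambda_c+)\big)\ne0 .
\]
This implies~\eqref{eq:old}, and Theorem~\ref{thm:exact} gives the variance bound. \qed

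\section{Proof of Corollary \ref{cor:main}}

By~\eqref{eq:old}, $M(|\delta_e|>\varepsilon)>0$ for some $\varepsilon>0$. By the ergodic theorem, such edges have positive density with positive probability.

For the second statement let $B=E(\Lambda)$, and write
\[
F_\Lambda=\log\Gamma'^B(e^{-\beta H_B})-\log\Gamma^B(e^{-\beta H_B}).
\]
Under $\Gamma^B$ and $\Gamma'^B$, the interior spins of $\Lambda$ are uniform and independent of its boundary spins. Up to a common constant, the two terms are therefore log-partition functions in $\Lambda$, with the boundary spins weighted by the marginals of $\Gamma'^B$ and $\Gamma^B$. These marginals are independent of $J_B$. The variance of $F_\Lambda$ over $J_B$, averaged over the marginals, is $M(\widehat F_\Lambda^2)\ge v|E(\Lambda)|$. So some fixed pair of marginals gives at least this variance. \qed

\end{document}
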